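\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\B{\mathcal B}
\newcommand\G{\mathcal G}
\newcommand\LL{\mathcal L}
\newcommand\one{\mathbf 1}
\newcommand\wk{L^1\to L^{1,\infty}}
\allowdisplaybreaks

\begin{document}

\title[Sharp multipliers on manifolds with ends]{Sharp spectral multipliers for operators with heat kernel bounds on non-doubling manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected sum of $N$-dimensional manifolds $\R^{n_j}\times\mathcal M_j$, with $n_j\ge1$ and $\mathcal M_j$ compact. We consider non-negative self-adjoint operators $L$ whose heat kernel is dominated by that of the Laplace--Beltrami operator $\Delta$. For every such $M$ we find the critical order of smoothness $s_*$ in the weak type $(1,1)$ H\"ormander multiplier theorem for this class, and we bound the weak type norm of $L^{iu}$ by $C(1+|u|)^{s_*}$. On $\R^m\sharp\mathcal R^n$ with $m>n\ge3$ the answer is $s_*=\frac m2+\frac{m-n}{m+n-4}$. It exceeds half the dimension, and it cannot be lowered even for Schr\"odinger operators with bounded smooth non-negative potentials. For $\Delta$ itself the critical order is $N/2$.
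\end{abstract}

\maketitle

\section{Introduction}

The multiplier theorem of Mikhlin and H\"ormander is one of the basic applications of Calder\'on--Zygmund theory, and it has been extended far beyond the Euclidean Laplacian. Let $L$ be a non-negative self-adjoint operator on $L^2$ of a metric measure space. Fix $0\le\omega\in C_c^\infty(1/2,2)$ with $\sum_{R\in2^{\mathbb Z}}\omega(R\lambda)=1$ for $\lambda>0$, and put
$$\|F\|_{(s)}=\sup_{t>0}\|\omega F(t\,\cdot)\|_{C^s},$$
where $C^s$ is the H\"older--Zygmund space. The standard theory rests on two hypotheses.

$\bullet$ Doubling: $\mu(B(x,ar))\le Ca^N\mu(B(x,r))$ for $a\ge1$.

$\bullet$ Gaussian upper bounds for the kernel of $e^{-tL}$.

Under them $F(\sqrt L)$ is of weak type $(1,1)$ whenever $\|F\|_{(s)}<\infty$ for some $s>N/2$, see \cite{He,DOS}. Moreover, the weak type norm of $L^{iu}$ is $O((1+|u|)^{N/2})$, see \cite{SW}. We ask what replaces $N/2$ on manifolds with ends, where doubling fails.

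Let $M$ be a complete connected Riemannian manifold of dimension $N$, with distance $d$ and measure $\mu$. We assume that there is a compact set $K$ with smooth boundary such that $M\setminus K$ is a disjoint union of ends
$$E_j=\{\xi\in\R^{n_j}:|\xi|>1\}\times\mathcal M_j,\qquad j=1,\dots,k,$$
with the product metric. Here $n_j\ge1$ and $\mathcal M_j$ is closed and connected. When $n_j=1$ we keep only $\xi>1$, so a full cylinder counts as two ends. The radius $1$ is a normalisation of the metric. Write $|x|=|\xi|$ on the ends, $|x|=1$ on $K$, and
$$m=\max_j n_j,\qquad n=\min_j n_j.$$
The measure is not doubling if $m>n$. The model case is $\R^m\sharp\mathcal R^n$, where $\mathcal R^n=\R^n\times\mathbb S^{m-n}$ and $N=m>n\ge3$. Grigor'yan and Saloff-Coste \cite{GS} described the heat kernel $\mathfrak h_t$ of the Laplace--Beltrami operator $\Delta\ge0$ in this case. The following class was introduced by Bui, Duong, Li and Wick \cite{BDLW}.

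\begin{definition}
A non-negative self-adjoint operator $L$ on $L^2(M)$ has a \emph{heat kernel bound of Gaussian type} if $e^{-tL}$ has a kernel satisfying $|h_t(x,y)|\le C_0\mathfrak h_{\alpha t}(x,y)$ for some constants $C_0,\alpha>0$ and all $t>0$.
\end{definition}

The class contains $\Delta+V$ for every potential $V\ge0$, and no regularity of $h_t$ is required.

The earlier multiplier results concern $\R^m\sharp\mathcal R^n$. The main theorem of \cite{BDLW} is the weak type $(1,1)$ of $F(\sqrt L)$ for $F$ of Laplace transform type, a class of holomorphic functions. For $L=\Delta$, Chen, Sikora and Yan \cite{CSY} treated compactly supported multipliers of finite smoothness, with bounds that grow under dilation. Recently Chen, Li and Yan \cite{CLY} proved that a Mikhlin condition of integer order greater than $(m+3)/2$ makes $F(\Delta)$ bounded from an adapted Hardy space to $L^1$, and on $L^p$ for $1<p<\infty$. Bochner--Riesz means on a one-dimensional model of two ends are analysed in \cite{CHSY}. For maximal functions and Riesz transforms see \cite{DLS,HS}.

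To state our results, put
\begin{equation}\label{theta}
\theta=\begin{cases}
0&\text{if }m=n,\\[1mm]
\dfrac{m-n}{m+n-4}&\text{if }m>n\ge2,\\[2mm]
2&\text{if $n=1$, $m\ge3$ and some }n_j=2,\\
1&\text{otherwise,}
\end{cases}
\qquad s_*=\max\Big\{\frac N2,\ \frac m2+\theta\Big\}.
\end{equation}

\begin{theorem}\label{main}
Let $L$ have a heat kernel bound of Gaussian type, and let $s>s_*$. If $\|F\|_{(s)}<\infty$, then $F(\sqrt L)$ is of weak type $(1,1)$ and
\begin{equation}\label{mainest}
\|F(\sqrt L)\|_{\wk}\le C\,\|F\|_\infty^{1-s_*/s}\,\|F\|_{(s)}^{s_*/s},
\end{equation}
where $C$ depends only on $M,s,C_0,\alpha$. In particular $F(\sqrt L)$ is bounded on $L^p(M)$ for $1<p<\infty$, and
$$\|L^{iu}\|_{\wk}\le C(1+|u|)^{s_*},\qquad u\in\R.$$
\end{theorem}

\begin{theorem}\label{lap}
For $L=\Delta$, Theorem \ref{main} holds with $N/2$ in place of $s_*$.
\end{theorem}

Both theorems are sharp.

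\begin{theorem}\label{sharp}
{\rm(i)} We have $\|\Delta^{iu}\|_{\wk}\approx(1+|u|)^{N/2}$.

{\rm(ii)} There is a smooth potential $0\le V\le1$ such that $L=\Delta+V$ has the following property. For every $0<s<s_*$,
$$\sup_u\,(1+|u|)^{-s}\|L^{iu}\|_{\wk}=\infty,$$
and some $F$ with $\|F\|_{(s)}<\infty$ gives an operator $F(\sqrt L)$ which is not of weak type $(1,1)$.

{\rm(iii)} Let $n\ge3$, and let $\varpi\ge1$ be continuous with $\varpi(u)=o(|u|^{s_*})$. Then $V$ can be chosen so that also $\sup_u\|L^{iu}\|_{\wk}/\varpi(u)=\infty$.
\end{theorem}

\begin{remark}
(a) Functions of Laplace transform type have $\|F\|_{(s)}<\infty$ for all $s$, so Theorem \ref{main} contains the main theorem of \cite{BDLW}. On $\R^m\sharp\mathcal R^n$ we have $m/2<s_*<m/2+1$. Compared with \cite{CLY}, Theorem \ref{lap} lowers the order from $(m+3)/2$ to the optimal $m/2$ and gives the weak type endpoint.

(b) Here is a heuristic for $\theta$ when $n\ge3$. A potential can trap a wave of length $R$ in a cavity of size $R$ in the small end, and tune a second cavity in the large end to the same frequency. The wave then tunnels through $K$ within $\tau=R^{(m+n-4)/2}$ periods. The change of volume multiplies its $L^1$ norm by $R^{(m-n)/2}=\tau^\theta$, and leaking to distance $\tau R$ costs a further $\tau^{m/2}$. When $\theta=2$ the wave is relayed through a two-dimensional end.

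(c) We do not decide whether $\|F\|_{(s_*)}<\infty$ suffices, and for $n\le2$ we claim sharpness of the exponent only.

(d) The proof does not use the estimates of \cite{GS}. We eliminate the central part of $M$ by the Schur complement method of Feshbach \cite{Fe}, and we bound the resulting coupling between the ends with explicit supersolutions. The weak type argument follows \cite{DMc,DOS}, with the balance of parameters from \cite{SW}. As in \cite{BDLW}, the part of the function near the centre is treated separately. Theorem \ref{lap} also needs a low energy limiting absorption principle, which we prove by the classical compactness method.
\end{remark}

\section{The resolvent and its bounds across the ends}

Replacing $L$ by $L/\alpha$, we assume $\alpha=1$. We write $\|\cdot\|$ for the norm of $L^2$ and for the corresponding operator norm. Test functions $f$ lie in $L^1\cap L^2$. Since $|e^{-tL}f|\le C_0e^{-t\Delta}|f|\to0$ in $L^2$ as $t\to\infty$, zero is not an eigenvalue of $L$.

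For all $x$ we have
\begin{equation}\label{vol}
\begin{gathered}
c\min\{r^N,r\}\le\mu(B(x,r))\le Cr^N\quad(r>0),\\
\mu(B(x,r)\cap E_j)\le Cr^{n_j}\quad(r\ge1).
\end{gathered}
\end{equation}
Given a fixed constant $D\ge1$, call $B(x,r)$ \emph{admissible} if $r\le\max\{D,|x|/2\}$. Such a ball either has bounded radius or is isometric to a ball in $\R^{n_j}\times\mathcal M_j$. Hence its volume is comparable to $\min\{r^N,r^{n_j}\}$ for $x\in E_j\cup K$, and the doubling and Poincar\'e inequalities hold uniformly on admissible balls. We recall two known results.

\begin{thmA}[Moser's inequality, {\cite[Chapter 5]{SC}}]
Let $B=B(x,r)$ be admissible. If $v\ge0$ and $(\partial_t+\Delta)v\le0$ on $(t-r^2,t]\times B$, then on $\frac12B$
$$v(t,\cdot)\le\frac C{\mu(B)}\sup_{t-r^2<t'\le t}\int_Bv(t',\cdot)\,d\mu.$$
\end{thmA}

In particular $\mathfrak h_t(x,y)\le C/\mu(B(x,r))$ for $t\ge r^2$. Also, let $v\ge0$ satisfy $r^2\Delta v\le a(v+a')$ on $B$, with constants $a,a'\ge0$. Applying Theorem A to $e^{-at/r^2}(v+a')$ gives
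\begin{equation}\label{mv}
v\le C_a\Big(\frac1{\mu(B)}\int_Bv\,d\mu+a'\Big)\quad\text{on }\tfrac12B.
\end{equation}

\begin{thmB}[\cite{CS}]
Suppose that $|\langle e^{-tL}f,g\rangle|\le Ce^{-\rho^2/4t}\|f\|\|g\|$ whenever the supports of $f$ and $g$ are at distance $\rho$. If $\Phi$ is even and $\widehat\Phi$ is integrable and supported in $[-T,T]$, then $\Phi(R\sqrt L)$ enlarges supports by at most $TR$.
\end{thmB}

The hypothesis holds for $\Delta$ by the Davies--Gaffney estimate, and hence for $L$ by domination.

\begin{lemma}\label{local}
Let $|\Phi(\lambda)|\le(1+|\lambda|)^{-N}$, and let $B(y,r)$ be admissible for all $y\in\operatorname{supp}f$. Then
$$\|\Phi(r\sqrt L)f\|\le C\int|f(y)|\,\mu(B(y,r))^{-1/2}\,d\mu(y).$$
\end{lemma}

\begin{proof}
It suffices to treat $(1+r^2L)^{-N/2}=c\int_0^\infty e^{-t}t^{N/2-1}e^{-tr^2L}\,dt$. By Theorem A,
$$\|h_{tr^2}(\cdot,y)\|\le C_0\,\mathfrak h_{2tr^2}(y,y)^{1/2}\le C(1+t^{-N/4})\mu(B(y,r))^{-1/2}.$$
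Now use Minkowski's inequality.
\end{proof}

We next work at a large scale $R$. Let $W$ be a fixed smooth non-decreasing function of $|x|/R$, equal to $1$ for $|x|\le R$ and to $|x|/R$ for $|x|\ge2R$. Put $\gamma_p(r)=r^{-(p-2)_+}$.

\begin{lemma}\label{barrier}
There are $b\ge2$ and $c>0$ with the following property. For $R\ge2$, each of the weights
\begin{equation}\label{weights}
1,\qquad W^{-N-1},\qquad \gamma_{n_l}(\min\{|x|,R\})\,W^{-N-1}\one_{E_l}+W^{N+1}\one_{M\setminus E_l}
\end{equation}
is comparable, uniformly in $R$, to a locally Lipschitz function $\psi$ which satisfies, in the weak sense,
\begin{equation}\label{super}
(b+R^2\Delta)\psi\ge\big(1+c(R/|x|)^{1/2}\big)\psi.
\end{equation}
\end{lemma}

\begin{proof}
Put $t=|x|/R$. On $E_j$ let $\psi=\Psi_j(t)/\Psi_j(1/R)$, where $\Psi_j$ is smooth, positive and independent of $R$. For $t\ge1$ we take $\Psi_j$ to be the required power of $t$. For $t\le1/2$ we take $\Psi_j=1-t^{3/2}$, with one exception: for the third weight, if $j=l$ and $n_l\ge3$, we take $\Psi_l=t^{2-n_l}+t^{5/2-n_l}$. In these two cases, for $t\le1/2$,
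$$R^2\Delta\Psi_j=\tfrac32(n_j-\tfrac12)t^{-1/2},\qquad R^2\Delta\Psi_l=\tfrac12(n_l-\tfrac52)t^{1/2-n_l}.$$
So $R^2\Delta\psi\ge ct^{-1/2}\psi$ for $t\le1/2$, while $|R^2\Delta\psi|\le C\psi$ for $t\ge1/2$. At $|x|=1$ we have $\psi=1$ and $\partial_r\psi\le-R^{-3/2}$.

On $K$ let $\psi=1+c'R^{-3/2}\upsilon$, where $\Delta\upsilon=1$ in $K$, $\upsilon=0$ on $\partial K$, and $c'=1/\max|\nabla\upsilon|$. Then $R^2\Delta\psi=c'R^{1/2}$ in $K$, and the part of the distribution $\Delta\psi$ carried by $\partial K$ is non-negative. This gives \eqref{super} for large $b$ and small $c$.
\end{proof}

Put $H=(b+R^2\Delta)^{-1}$ and $A=(b+R^2L)^{-1}$, so that $|Af|\le C_0H|f|$. The maximum principle on an exhaustion of $M$ turns \eqref{super} into
\begin{equation}\label{Hpsi}
H\big[(1+c(R/|x|)^{1/2})\psi\big]\le\psi.
\end{equation}
Let $\beta=b+17$, and fix $0<\varepsilon<1/2$ with $c\varepsilon^{-1/2}\ge4\beta C_0$. From now on $R\ge R_0$, where $R_0\ge4/\varepsilon$ is a large constant. Let
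$$\chi_0=\one_{\{|x|\le\varepsilon R\}},\qquad\chi_j=\one_{E_j\cap\{|x|>\varepsilon R\}},\qquad\chi=1-\chi_0,$$
and define
$$A_\nu=(A\chi_0)^\nu A,\qquad\G=C_0\sum_{\nu\ge0}(2\beta C_0)^\nu(H\chi_0)^\nu H.$$
By \eqref{Hpsi}, $H\psi\le\psi$ and $H(\chi_0\psi)\le\psi/(4\beta C_0)$. So $\G\psi\le2C_0\psi$. The operator $\G$ is symmetric and preserves positivity. Hence, for each weight $\psi$ in \eqref{weights},
\begin{equation}\label{G}
\sum_{\nu\ge0}(2\beta)^\nu|A_\nu g|\le\G|g|,\qquad\int(\G|g|)\,\psi\,d\mu\le C\int|g|\,\psi\,d\mu.
\end{equation}
Taking $\psi=1$ shows that $\G$ is bounded on $L^1$ and $L^\infty$, hence on $L^2$, uniformly in $R$.

\begin{lemma}\label{tunnel}
For $1\le j,l\le k$ with $j\ne l$,
$$\|W\chi_j\G\chi_lW\|\le C\gamma_{n_l}(R)R^{(n_l-n_j)/2}.$$
Moreover $\|\chi_j\G e^{-R^2\Delta}\|_{L^1\to L^2}\le CR^{-n_j/2}$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
For $g\ge0$ the function $v=\G g$ satisfies $v=C_0Hg+2\beta C_0H\chi_0v$, so $R^2\Delta v\le C(v+g)$. If $\chi_j(x)=1$, the ball $B=B(x,\varepsilon R/2)$ is admissible and lies in $E_j$.

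Suppose first that $g=\chi_lg$, so that $g=0$ on $B$. By \eqref{mv}, and by \eqref{G} with the third weight,
$$v(x)\le CR^{-n_j}\int_Bv\,d\mu\le CR^{-n_j}W(x)^{-N-1}\gamma_{n_l}(R)\int gW^{-N-1}d\mu.$$
Since $\|\chi_jW^{-N}\|\le CR^{n_j/2}$ for every $j$, the first bound follows from the Cauchy--Schwarz inequality.

Now let $g=e^{-R^2\Delta}|f|$. Theorem A gives $g\le CR^{-n_j}\|f\|_1$ on $B$, and $\|v\|_1\le C\|f\|_1$ by \eqref{G}. So $\chi_jv\le CR^{-n_j}\|f\|_1$ by \eqref{mv}. The $L^1$ and $L^\infty$ bounds together give the second claim.
\end{proof}

Write $z=\lambda+i\delta$ and $\B(z)=(R^2L-z)^{-1}$. Given an interval $I$ and $\sigma\in\{0,1\}$, consider the following estimates for $0<|\delta|\le1$:
\begin{equation}\label{S}
\sup_{\lambda\in I}\|W^{-1}\B(z)W^{-1}\|\le\frac C{|\delta|^\sigma},\qquad
\int_I\|W^{-1}\B(z)g\|^2d\lambda\le\frac{C\|g\|^2}{|\delta|^\sigma}.
\end{equation}
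By the spectral theorem they hold for every $L$ with $\sigma=1$ and $I=[-1,16]$. For the Laplacian we can do better, using the following Euclidean facts.

\begin{thmC}[\cite{Ag,Re}]
Let $\Delta_0\ge0$ be the Laplacian of $\R^p$, $p\ge1$. The operator $\langle\xi\rangle^{-1}(\Delta_0-z)^{-1}\langle\xi\rangle^{-1}$ extends norm continuously from $\{\operatorname{Im}z>0\}$ to $(0,\infty)$. A square integrable solution of $\Delta_0U=\lambda U$ outside a ball, with $\lambda>0$, vanishes.
\end{thmC}

\begin{lemma}\label{LAP}
If $L=\Delta$ and $R_0$ is large, then \eqref{S} holds with $\sigma=0$ and $I=[1/16,16]$.
\end{lemma}

\begin{proof}
It suffices to prove the first estimate on $I'=[1/32,32]$. Indeed, Kato's smoothness criterion \cite[Theorems XIII.25 and XIII.30]{RS} then gives the second estimate for $g$ spectrally supported in $I'$. On the complementary spectral subspace $\|\B(z)\|\le32$ for $\lambda\in I$.

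Suppose the first estimate fails. By complex conjugation we may assume $\delta>0$. Then there are $R_\nu\to\infty$, $z_\nu\to z$ and $u_\nu$ such that, with $W=W_{R_\nu}$,
$$\|W^{-1}u_\nu\|=1,\qquad f_\nu=(R_\nu^2\Delta-z_\nu)u_\nu,\qquad\|Wf_\nu\|\to0.$$
Pairing the equation with $u_\nu$ gives $\delta_\nu\|u_\nu\|^2\to0$. Since $\|u_\nu\|\ge1$, we get $z\in I'$. Pairing it with $W^{-2}u_\nu$ gives $R_\nu\|W^{-1}\nabla u_\nu\|\le C$.

Fix an end $E_j$, put $p=n_j$, and let $\bar u_\nu$ be the mean of $u_\nu$ over $\mathcal M_j$. The Poincar\'e inequality on $\mathcal M_j$ gives $\|W^{-1}(u_\nu-\bar u_\nu)\|_{L^2(E_j)}\le C/R_\nu$. The functions $U_\nu(\xi)=R_\nu^{p/2}\bar u_\nu(R_\nu\xi)$ satisfy $(\Delta_0-z_\nu)U_\nu=F_\nu$, where $\|\langle\xi\rangle F_\nu\|\to0$. They are bounded in $H^2_{\rm loc}$ away from the origin. So a subsequence converges in $H^1_{\rm loc}$ to a solution $U$ of $\Delta_0U=zU$ on $\R^p\setminus\{0\}$, or on $(0,\infty)$ if $p=1$.

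Let $\eta$ be smooth, zero near the origin and one for $|\xi|\ge1$. If $p=1$, extend $\eta U_\nu$ by zero to $\R$. Then $Q_\nu=(\Delta_0-z_\nu)\eta U_\nu$ converges in $\langle\xi\rangle^{-1}L^2$ to a compactly supported function $Q$. By Theorem C,
$$\eta U_\nu\to\eta U=(\Delta_0-z-i0)^{-1}Q\quad\text{in }\langle\xi\rangle L^2.$$
Moreover $\operatorname{Im}\langle\eta U,Q\rangle=\lim\delta_\nu\|\eta U_\nu\|^2=0$. This means that the smooth function $\widehat Q$ vanishes on the sphere of radius $\sqrt z$, so $\eta U\in L^2$. By Theorem C and analyticity, $U=0$. We conclude that $\|W^{-1}u_\nu\|_{L^2(|x|>aR_\nu)}\to0$ for each $a>0$.

Finally, a positive supersolution of \eqref{super} gives the Hardy inequality
$$c\int(R/|x|)^{1/2}|v|^2d\mu\le b\|v\|^2+R^2\|\nabla v\|^2,$$
see \cite{Pi}. With $v=W^{-1}u_\nu$ it yields $\|W^{-1}u_\nu\|^2_{L^2(|x|\le aR_\nu)}\le Ca^{1/2}$. For small $a$ this contradicts $\|W^{-1}u_\nu\|=1$.
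\end{proof}

\section{Dyadic multipliers and their kernel estimates}

We measure functions at scale $R$ by
$$\|u\|_{[R]}=\begin{cases}\|\chi_0u\|_1+\sum_{j=1}^kR^{n_j/2}\|\chi_ju\|,&R\ge R_0,\\ R^{N/2}\|u\|,&R<R_0.\end{cases}$$
The next Plancherel type estimate is the source of the exponent $\theta$.

\begin{prop}\label{planch}
Let $R\ge R_0$ and $\tau\ge1$. Let $\phi\in C^3(\R)$ be supported in $[-1,16]$, with $\|\phi^{(a)}\|_\infty\le\tau^a$ for $0\le a\le3$. Then
$$\|\phi(R^2L)f\|_{[R]}\le C\tau^\theta\|f\|_1.$$
If $L=\Delta$ and $\phi$ is supported in $[1/16,16]$, the factor $\tau^\theta$ can be omitted.
\end{prop}

\begin{proof}
We use \eqref{S} with $\sigma=1$ for the first assertion and $\sigma=0$ for the second. Let $\|f\|_1=1$ and $g=e^{-R^2L}f$. Replacing $\phi(\lambda)$ by $e^\lambda\phi(\lambda)$, it suffices to estimate $\phi(R^2L)g$. Below, $p$ and $q$ run through the set $\{n_1,\dots,n_k\}$, and $P_p=\sum_{n_j\ge p}\chi_j$.

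\smallskip
\emph{Step 1: elimination of the centre.} Let $\lambda\in I$, $0<|\delta|\le1$ and $\zeta=b+z$, so that $|\zeta|\le\beta$. The resolvent identity reads $(1-\zeta A\chi_0)\B=A(1+\zeta\chi\B)$. By \eqref{G} the series $\Gamma(z)=\sum_\nu\zeta^\nu A_\nu$ converges, and $|\Gamma g|\le\G|g|$. Thus
$$\B=\Gamma+\zeta\Gamma\chi\B=\Gamma+\zeta\B\chi\Gamma,$$
where the second form follows by taking adjoints. Put $Y=\chi\Gamma\chi$ and $X=\chi(1+\zeta\B)\chi$. The two forms give $(\chi-\zeta Y)\B=\chi\Gamma$ and $X(\chi-\zeta Y)=\chi$. Commuting $P_p$ through $\chi-\zeta Y$, we obtain
\begin{equation}\label{fesh}
P_p\B g=\sum_{\nu\ge0}\zeta^\nu Xg_\nu+\zeta X[P_p,Y]\B g,\qquad g_\nu=P_pA_\nu g.
\end{equation}
The commutator is the sum of $\chi_j\Gamma\chi_l-\chi_l\Gamma\chi_j$ over $n_j\ge p>n_l$, and for such a pair $\chi_j,\chi_l\le P_{n_l}$. So Lemma \ref{tunnel} and the symmetry of $\G$ give
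\begin{equation}\label{two}
\begin{gathered}
R^{p/2}\|g_\nu\|\le C(2\beta)^{-\nu},\\
R^{p/2}\|W[P_p,Y]u\|\le C\sum_{q<p}\gamma_q(R)R^{q/2}\|W^{-1}P_qu\|.
\end{gathered}
\end{equation}

\emph{Step 2: induction on the dimension.} Define
$$\mathcal N_p=|\delta|^{\sigma/2}R^{p/2}\Big(\int_I\|W^{-1}P_p\B(z)g\|^2d\lambda\Big)^{1/2},\qquad\mathcal E_p=\sum_{q<p}\gamma_q(R)\mathcal N_q.$$
The operator $X$ inherits both estimates in \eqref{S}. So \eqref{fesh} and \eqref{two} give
$$\mathcal N_p\le C+C|\delta|^{-\sigma}\mathcal E_p.$$
Since $\mathcal E_n=0$, we have $\mathcal N_n\le C$. If $\sigma=0$, induction on $p$ gives $\mathcal E_p\le C$.

Let $\sigma=1$. Since $P_q\le P_n$, we have $\mathcal N_q\le CR^{(q-n)/2}$. So $\gamma_q(R)\mathcal N_q\le CR^{2-(q+n)/2}$ for $q\ge2$. If $n\ge2$, this gives $\mathcal E_p\le CR^{2-n}$. If $n=1$, the terms with $q=1$ or $q\ge3$ are bounded. A term with $q=2$ occurs only when $\theta=2$, and it is at most $C+C|\delta|^{-1}\mathcal E_2\le C|\delta|^{-1}$. Hence, for $\sigma=1$,
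\begin{equation}\label{E}
\mathcal E_p\le CR^{2-n}\quad(n\ge2),\qquad\mathcal E_p\le C|\delta|^{1-\theta}\quad(m>n=1).
\end{equation}

\emph{Step 3: the ends.} Let $\kappa\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put
$$\tilde\phi(z)=\kappa(\tau\delta)\sum_{a=0}^2\phi^{(a)}(\lambda)\frac{(i\delta)^a}{a!}.$$
Then $\bar\partial\tilde\phi$ is supported in $I\times[-1/\tau,1/\tau]$ and $|\bar\partial\tilde\phi|\le C\tau^3\delta^2$. We insert \eqref{fesh} into the Helffer--Sj\"ostrand formula \cite[Chapter 2]{Da},
$$\phi(R^2L)=\frac1\pi\iint\bar\partial\tilde\phi(z)\B(z)\,d\lambda\,d\delta.$$
As $\zeta^\nu$ is holomorphic, the $\nu$th term of the series contributes exactly $\chi(b+R^2L)^{\nu+1}\phi(R^2L)g_\nu$. Its norm is at most $C2^{-\nu}R^{-p/2}$. For the last term of \eqref{fesh} and $\|h\|=1$, the Cauchy--Schwarz inequality, \eqref{S} and \eqref{two} give
\begin{align*}
\int_I|\langle X[P_p,Y]\B g,h\rangle|\,d\lambda&\le\int_I\|W[P_p,Y]\B g\|\,\|W^{-1}X(\bar z)h\|\,d\lambda\\
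&\le CR^{-p/2}|\delta|^{-\sigma}\mathcal E_p.
\end{align*}
Therefore
\begin{equation}\label{end}
R^{p/2}\|P_p\phi(R^2L)g\|\le C+C\tau^3\int_{|\delta|\le1/\tau}|\delta|^{2-\sigma}\mathcal E_p\,d\delta.
\end{equation}
The right side is bounded if $\sigma=0$ or $p=n$. By \eqref{E} it is at most $C\tau^\theta$ if $m>n=1$, and at most $C(1+\tau R^{2-n})$ if $m>n\ge2$. In the last case the bound for $p=n$ shows that the left side is also at most $CR^{(m-n)/2}$. By the definition of $\theta$,
$$\min\{\tau R^{2-n},R^{(m-n)/2}\}\le(\tau R^{2-n})^\theta\big(R^{(m-n)/2}\big)^{1-\theta}=\tau^\theta.$$
This proves the required bound for $R^{n_j/2}\|\chi_j\phi(R^2L)g\|$.

\smallskip
\emph{Step 4: the centre.} Let $u_\nu=(b+R^2L)^\nu\phi(R^2L)g$. Iterating $\chi_0u_\nu=\chi_0A\chi u_{\nu+1}+\chi_0A\chi_0u_{\nu+1}$ gives
$$\chi_0u_0=\sum_{\nu\ge0}\chi_0A_\nu\chi u_{\nu+1}.$$
The remainder tends to zero in $L^2$, since $\|A_\nu\|\le C(2\beta)^{-\nu}$ and $\|u_\nu\|\le\beta^\nu\|u_0\|$. By \eqref{G} with the weight $W^{-N-1}$, the $L^1$ norm of the $\nu$th term is at most
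$$C(2\beta)^{-\nu}\sum_jR^{n_j/2}\|\chi_ju_{\nu+1}\|.$$
Step 3, applied to $(b+\lambda)^{\nu+1}\phi$, bounds this by $C2^{-\nu}(1+\nu)^3\tau^\theta$, without the factor $\tau^\theta$ if $\sigma=0$. Summing over $\nu$ completes the proof.
\end{proof}

For $R<R_0$, Lemma \ref{local} gives $\|\phi(R^2L)f\|_{[R]}\le C\|\phi\|_\infty\|f\|_1$. We also need the estimate
\begin{equation}\label{schw}
\|\Phi(R\sqrt L)f\|_{[R]}\le C_\Phi\|f\|_1\qquad(R>0)
\end{equation}
for even Schwartz functions $\Phi$, where $C_\Phi$ is a Schwartz seminorm. To see it, write $\Phi(\sqrt\lambda)=\sum_{\nu\ge0}\phi_\nu(4^{-\nu}\lambda)$ for $\lambda\ge0$, with $\phi_\nu$ supported in $[-1,16]$ and $\|\phi_\nu\|_{C^3}\le C_\Phi2^{-\nu N}$. Apply the preceding bounds with $\tau=1$ at the scales $R'=2^{-\nu}R$. Then use the inequality $\|u\|_{[R]}\le C(R/R')^{N/2}\|u\|_{[R']}$, which follows from the Cauchy--Schwarz inequality.

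\emph{For the rest of this section and in Section \ref{proofs}, if $L=\Delta$ we read $\theta$ as $0$ and $s_*$ as $N/2$.}

\begin{prop}\label{kernel}
Let $s>s_*$, $\tau\ge1$ and $\Theta=\tau^{s_*}$. Let $G$ be supported in $[1/2,2]$, with $\|G\|_\infty\le1$ and $\|G\|_{C^s}\le\tau^s$. Put $T_R=G(R\sqrt L)$.

{\rm(a)} If $d(U,\operatorname{supp}f)\ge\rho\ge0$, then
$$\|T_Rf\|_{L^1(U)}\le C\Theta\Big(1+\frac\rho{\tau R}\Big)^{s_*-s}\|f\|_1.$$

{\rm(b)} If $r\ge1$ and $U=E_j\cap\{|x|>r\}$, then
$$\|T_Rf\|_{L^2(U)}\le C\Theta r^{-n_j/2}\|f\|_1\times\begin{cases}(r/\tau R)^{1/2},&r/\tau\le R\le r,\\(r/R)^{1/4},&R\ge r.\end{cases}$$
\end{prop}

\begin{proof}
Let $\|f\|_1=1$ and extend $G$ to an even function. Let $\Phi$ be an even Schwartz function with $\widehat\Phi$ supported in $[-1,1]$ and equal to $1$ near $0$. Put $\tau_\nu=2^\nu\tau$ and $\Phi_\nu=\tau_\nu\Phi(\tau_\nu\cdot)$. Then $G=\sum_{\nu\ge0}G_\nu$, where $G_0=G*\Phi_0$ and $G_\nu=G*(\Phi_\nu-\Phi_{\nu-1})$. The function $\widehat{G_\nu}$ is supported in $[-\tau_\nu,\tau_\nu]$, and $\|G_\nu^{(a)}\|_\infty\le C_a2^{-\nu s}\tau_\nu^a$.

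Let $\tilde\omega$ be smooth and even, supported in $\{1/4\le|\lambda|\le4\}$ and equal to $1$ on $\{1/3\le|\lambda|\le3\}$. Every Schwartz seminorm of $(1-\tilde\omega)G_\nu$ is $O(\tau_\nu^{-s})$. We apply \eqref{schw} to this part and Proposition \ref{planch} to $\tilde\omega G_\nu$. This gives
\begin{equation}\label{Gnu}
\|G_\nu(R\sqrt L)f\|_{[R]}\le C2^{-\nu s}\times\begin{cases}\tau_\nu^\theta,&R\ge R_0,\\1,&R<R_0.\end{cases}
\end{equation}

If $f$ is supported in a ball of radius $R$, then $G_\nu(R\sqrt L)f$ is supported in a ball of radius $2\tau_\nu R$, by Theorem B. By \eqref{vol} and the Cauchy--Schwarz inequality, its $L^1$ norm is at most $C\tau_\nu^{m/2}$ times its $[R]$-norm if $R\ge R_0$, and at most $C\tau_\nu^{N/2}$ times that norm if $R<R_0$. In both cases
$$\|G_\nu(R\sqrt L)f\|_1\le C\Theta2^{-\nu(s-s_*)}.$$
This extends to all $f$ by partitioning $M$. The terms with $\tau_\nu R<\rho$ vanish on $U$, and (a) follows.

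For (b), suppose first that $R\le r$. Summing \eqref{Gnu} bounds $\|T_Rf\|_{L^2(U)}$ by $C\tau^\theta R^{-n_j/2}$ if $R\ge R_0$, and by $CR^{-N/2}$ if $R<R_0$. Both imply the claim, because $r\ge1$ and $r/\tau R\le1$. The second bound also covers the case $r\le R<R_0$.

Now let $R\ge\max\{r,R_0\}$. Write $T_R=e^{-R^2L}A\tilde T_R$, where $\tilde T_R$ corresponds to $e^{\lambda^2}(b+\lambda^2)G(\lambda)$. By (a), the function $g=|\tilde T_Rf|$ has $\|g\|_1\le C\Theta$, and $|T_Rf|\le Cv$ with $v=e^{-R^2\Delta}Hg$. For $x\in U$ let $\rho=\frac12\min\{|x|,R\}\ge r/2$. By Theorem A, and by the dual form of \eqref{Hpsi} with $\psi\approx1$,
$$v(x)\le C\rho^{-n_j}\sup_t\int_{B(x,\rho)}He^{-t\Delta}g\,d\mu\le C\rho^{-n_j}(\rho/R)^{1/2}\Theta\le Cr^{-n_j}(r/R)^{1/2}\Theta.$$
Together with $\|v\|_1\le C\Theta$, this proves (b).
\end{proof}

\section{Proof of the main results: Theorems \ref{main} and \ref{lap}}\label{proofs}

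Normalise $\|F\|_\infty=1$, and put $\tau^s=\max\{1,\|F\|_{(s)}\}$ and $\Theta=\tau^{s_*}$. Note that $\tau^N\le\Theta^2$. Write
$$F(\sqrt L)=\sum_{R\in2^{\mathbb Z}}T_R,\qquad T_R=G_R(R\sqrt L),\qquad G_R=\omega F(\cdot/R).$$
Each $G_R$ satisfies the hypotheses of Proposition \ref{kernel}. The series converges strongly on $L^2$, so it suffices to bound its finite partial sums $T$ uniformly. Fix $f$ and $\lambda>0$, and put $\mathfrak v=\Theta\|f\|_1/\lambda$. We shall show that
\begin{equation}\label{goal}
\mu\{|Tf|>6\lambda\}\le C\mathfrak v.
\end{equation}
This gives \eqref{mainest}. The $L^p$ bounds follow by interpolation and duality, and the bound for $L^{iu}$ follows from $\|\lambda^{2iu}\|_{(s)}\le C(1+|u|)^s$.

If $\mathfrak v\le1$, put $f_0'=f$. If $\mathfrak v>1$, put, for $1\le j\le k$,
$$r_j=D\mathfrak v^{1/n_j},\quad U_j=E_j\cap\{|x|>r_j\},\quad f_j'=f\one_{E_j\cap\{|x|>r_j/2\}},\quad f_j''=f-f_j'.$$
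Define
$$I_j=\mu\{|Tf_j'|>3\lambda\},\qquad II_j=\mu\{x\in U_j:|Tf_j''|>3\lambda\}.$$
When $\mathfrak v\le1$, the left side of \eqref{goal} is at most $I_0$. When $\mathfrak v>1$, the complement of $\bigcup U_j$ has measure at most $C\mathfrak v$, so the left side is at most $C\mathfrak v+\sum_{j\ge1}(I_j+II_j)$.

We fix $D$ large, depending only on $M$, so that
\begin{equation}\label{adm}
\text{if $f_j'(x)\ne0$ and $\mu(B(x,r))\le\tau^{-N}\mathfrak v$, then $B(x,50\tau r)$ is admissible.}
\end{equation}
For $j=0$ this is possible because \eqref{vol} forces $r\le C/\tau$. For $j\ge1$, the ball about $x$ of radius $r_j/(200\tau)$ has measure at least $c\tau^{-N}(D/200)^{n_j}\mathfrak v$, which exceeds $\tau^{-N}\mathfrak v$ for large $D$. Hence $50\tau r\le r_j/4\le|x|/2$.

\subsection{Estimate of $I_j$}

Write $f'=f_j'$. For each Lebesgue point $x$ with $|f'(x)|>\Theta\lambda$, take the largest ball centred at $x$ on which the mean of $|f'|$ is at least $\Theta\lambda$. Its measure is at most $\Theta^{-2}\mathfrak v$, so \eqref{adm} applies to it. By Vitali's lemma there are disjoint such balls $B_\nu$, of radii $\rho_\nu$, for which the balls $5B_\nu$ cover all these points. We obtain a decomposition $f'=g+\sum b_\nu$ into disjointly supported pieces with $\operatorname{supp}b_\nu\subset\overline{5B_\nu}$ and
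$$|g|\le\Theta\lambda,\qquad\|b_\nu\|_1\le C\Theta\lambda\mu(B_\nu),\qquad\sum\mu(B_\nu)\le\frac{\|f\|_1}{\Theta\lambda}.$$
The bound on $b_\nu$ comes from maximality and from $\mu(5B_\nu)\le C\mu(B_\nu)$.

Let $\Psi$ be an even Schwartz function with $\Psi(0)=1$ and $\widehat\Psi$ supported in $[-1,1]$. Put $\tilde b_\nu=\Psi(\rho_\nu\sqrt L)b_\nu$. By Theorem B and Lemma \ref{local}, $\tilde b_\nu$ is supported in $\overline{6B_\nu}$ and $\|\tilde b_\nu\|\le C\Theta\lambda\mu(B_\nu)^{1/2}$. The maximal operator $\mathcal M$ over the balls $6B_\nu$ is of weak type $(1,1)$, since $\mu(30B_\nu)\le C\mu(B_\nu)$. So Kolmogorov's inequality gives, for $h\in L^2$,
$$\sum_\nu|\langle\tilde b_\nu,h\rangle|\le C\Theta\lambda\int_{\bigcup B_\nu}(\mathcal M|h|^2)^{1/2}d\mu\le C\Theta\lambda\Big(\sum\mu(B_\nu)\Big)^{1/2}\|h\|.$$
Thus $\|g+\sum\tilde b_\nu\|^2\le C\Theta\lambda\|f\|_1$. As $\|T\|\le1$, we get $\mu\{|T(g+\sum\tilde b_\nu)|>\lambda\}\le C\mathfrak v$.

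By \eqref{adm}, the union of the balls $10\tau B_\nu$ has measure at most $C\tau^N\sum\mu(B_\nu)\le C\mathfrak v$. The function $G_R\cdot(1-\Psi(\rho_\nu\cdot/R))$ is $C\min\{1,\rho_\nu/R\}$ times a multiplier as in Proposition \ref{kernel}. So part (a) of that proposition gives
\begin{align*}
\int_{M\setminus10\tau B_\nu}|T(b_\nu-\tilde b_\nu)|\,d\mu&\le C\Theta\|b_\nu\|_1\sum_R\min\Big\{1,\frac{\rho_\nu}R\Big\}\Big(1+\frac{\rho_\nu}R\Big)^{s_*-s}\\
&\le C\Theta\|b_\nu\|_1.
\end{align*}
Summing over $\nu$ and using Chebyshev's inequality, we conclude that $I_j\le C\mathfrak v$.

\subsection{Estimate of $II_j$}

The support of $f_j''$ is at distance at least $r_j/2$ from $U_j$. The two parts of Proposition \ref{kernel} give
\begin{gather*}
\sum_{R<r_j/\tau}\|T_Rf_j''\|_{L^1(U_j)}\le C\Theta\|f\|_1=C\lambda\mathfrak v,\\
\sum_{R\ge r_j/\tau}\|T_Rf_j''\|_{L^2(U_j)}\le C\Theta r_j^{-n_j/2}\|f\|_1\le C\lambda\mathfrak v^{1/2}.
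\end{gather*}
By Chebyshev's inequality, $II_j\le C\mathfrak v$. This proves \eqref{goal}, and with it Theorems \ref{main} and \ref{lap}. \qed

\section{Proof of sharpness: Theorem \ref{sharp}}

Here $\theta$ and $s_*$ are again given by \eqref{theta}. Let $\varpi(u)=(1+|u|)^s$ with $0<s<s_*$, or let $n\ge3$ and let $\varpi$ be as in part (iii). For $0\le V\le1$ put
$$\mathcal K(V)=\sup_u\frac{\|(\Delta+V)^{iu}\|_{\wk}}{\varpi(u)}.$$
Let $\mathcal V$ be the set of smooth potentials $0\le V\le1$, a complete metric space in the $C^\infty_{\rm loc}$ topology. We shall show that $\mathcal K=\infty$ on a dense $G_\delta$ subset of $\mathcal V$. Intersecting countably many such sets gives (iii) and the first claim of (ii). The second claim then follows from the closed graph theorem. Indeed, if $F(\sqrt L)$ were of weak type $(1,1)$ whenever $\|F\|_{(s)}<\infty$, its weak type norm would be at most $C\|F\|_{(s)}$, which fails for $F=\lambda^{2iu}$.

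Strong limits on $L^2$ do not increase weak type norms, by Fatou's lemma. We use this in two ways. First, bounded almost everywhere convergence of potentials implies strong resolvent convergence. Since zero is not an eigenvalue, the imaginary powers also converge strongly. So $\mathcal K$ is lower semicontinuous under such convergence.

Second, let $V\in\mathcal V$. In normal coordinates dilated by $1/\rho$, the operators $\rho^2(\Delta+V)$ converge to the Laplacian $\Delta_0$ of $\R^N$ as $\rho\to0$. The transplantation argument of \cite{KST} and the Euclidean lower bound of \cite{SW} therefore give
$$\|(\Delta+V)^{iu}\|_{\wk}\ge\|\Delta_0^{iu}\|_{\wk}\ge c(1+|u|)^{N/2}.$$
With Theorem \ref{lap} this proves (i). It also settles the case $s_*=N/2$. So we assume $s_*=m/2+\theta>N/2$, and in particular $m>n$.

Relabel the ends so that $n_1=n$, $n_2=m$ and, if $\theta=2$, also $n_3=2$. We call these two or three ends \emph{active}. Consider a potential $V_0\in\mathcal V$ with $0<\max V_0<1$ which, for $|x|\ge r_0$, equals $0$ on the active ends and $1/2$ on the others. Such potentials, with $r_0>1$ arbitrary, are dense in $\mathcal V$. We shall construct potentials $V_R$ which equal $V_0+\lambda_0R^{-2}$ on $\{|x|\le R/4\}$, are smooth except for one jump far away, and satisfy
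\begin{equation}\label{blow}
\mathcal K(V_R)\to\infty\quad\text{as }R\to\infty.
\end{equation}
By semicontinuity we may smooth out the jump. Hence each open set $\{\mathcal K>a\}\subset\mathcal V$ is dense, and Baire's theorem completes the proof. Constants below may depend on $V_0$.

\subsection{Construction of the potential}

Write $r=|x|$ and $E_l'=E_l\cap\{r>r_0\}$. Let $\rho_p(r)$ be $r$, $\log r$ or $1$ according as $p=1$, $p=2$ or $p\ge3$.

For active $j$, let $h_j^0$ be a positive radial harmonic function on $E_j'$ vanishing at $r=r_0$, extended by zero to $M$. Then $-(\Delta+V_0)h_j^0$ is a positive measure on $\partial E_j'$. Since $V_0\ge0$ is not identically zero, $\Delta+V_0$ has a minimal positive Green function \cite{Pi}. Adding the Green potential of this measure to $h_j^0$, we obtain a positive solution $h_j$ of $(\Delta+V_0)h_j=0$. By the maximum principle, the Green potential is $O(\gamma_{n_l}(r))$ on each active end $E_l$ and $O(e^{-r/2})$ on the other ends.

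On an active end $E_l'$ write $h_j=\bar h_j+h_j^\perp$, where $\bar h_j$ is the mean over the level sets of $r$. Separation of variables gives, for large $r$,
\begin{equation}\label{h}
\bar h_j\approx\rho_{n_j}(r)\ \text{ if }l=j,\qquad|\nabla^ah_j^\perp|\le C_ar^{-1-a}\gamma_{n_l}(r).
\end{equation}
For $l\ne j$ we have $\bar h_j=c_{jl}\gamma_{n_l}(r)$ with $c_{jl}>0$.

Let $R$ be large and put $t=r/R$. Let $0\le\eta\le1$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define $\varphi_j=h_j$ outside the active $E_l'$, and on each active $E_l'$ put
$$\varphi_j=\eta(4t)h_j^\perp+\begin{cases}\eta(2t)\bar h_j,&l\ne j,\\ \eta(t)\bar h_j+(1-\eta(t))\rho_{n_j}(R)\,t^{(1-n_j)/2}e^{-t},&l=j.\end{cases}$$
By \eqref{h}, on $E_j'$ we have $\varphi_j>0$ and $R^2|\Delta\varphi_j|\le C_1\varphi_j$. Also
\begin{equation}\label{norms}
\|\varphi_j\|_1\le CR^{n_j}\rho_{n_j}(R),\qquad\|\varphi_j\|\le CR^{n_j/2}\rho_{n_j}(R).
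\end{equation}

Put $\tau=R^{(m-n)/(2\theta)}$ if $\theta\le1$, and $\tau=R^{1/2}$ if $\theta=2$. In each case
\begin{equation}\label{tau}
\tau R^{n_l/2}\gamma_{n_l}(R)\le R^{m/2}\quad\text{for active }l\ne2.
\end{equation}
Define $t_1$ by $e^{2t_1}=\tau/\Lambda^2$, where $\Lambda$ is a large constant fixed in Lemma \ref{escape}, and let $O=E_2\cap\{t>t_1\}$. With $\lambda_0=C_1+2$, set
$$V_R=\begin{cases}R^{-2}(\lambda_0-2\cdot\one_O)-\Delta\varphi_j/\varphi_j&\text{on each active }E_j',\\V_0+\lambda_0R^{-2}&\text{elsewhere.}\end{cases}$$
Then $0\le V_R\le1$ for large $R$. Let $L=\Delta+V_R$ and $\LL=R^2L-\lambda_0$. The following properties are immediate from the definitions and \eqref{h}.

$\bullet$ On an active end with $r>r_0$ and $t\le1$, we have $\LL=R^2\Delta$, except for a potential of size $O(1/R)$ on $1/4\le t\le1/2$. For $t\ge1/2$ the potential is radial.

$\bullet$ On $E_2\cap\{t\ge2\}$, the operator $\LL$ sends $t^{(1-m)/2}y(t)$ to $t^{(1-m)/2}(-y''+y)$ for $t<t_1$, and to $t^{(1-m)/2}(-y''-y)$ for $t>t_1$.

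$\bullet$ We have $\LL\varphi_j=\sum_{l\ne j}f_{jl}$, the sum being over active ends. For $j=2$ this holds outside $O$. The function $f_{jl}$ is supported in $E_l\cap\{1/4\le t\le1\}$, and
\begin{equation}\label{fjl}
|f_{jl}|\le C\gamma_{n_l}(R),\qquad|f_{jl}|\le C\gamma_{n_l}(R)/R\ \text{ for }t<1/2.
\end{equation}

Finally put $\B=(\LL-i/\tau)^{-1}$ and $S=E_2\cap\{\tau\le t\le2\tau\}$. Then $\|\B\|\le\tau$ and $\mu(S)\approx(\tau R)^m$.

\subsection{Estimate of the escaping wave}

\begin{lemma}\label{escape}
If $\Lambda$ is large enough, then for active $j\ne2$ and large $R$,
$$\int_S|\B f_{j2}|\,d\mu\ge c\,\tau^{1+m/2}R^2/\rho_m(R).$$
\end{lemma}

\begin{proof}
Let $Z$ be the radial solution of $\LL Z=0$ on $E_2\cap\{1/2\le t\le t_1\}$ which equals $\bar h_j$ for $t\le1$. For $t\ge2$,
$$Z=t^{(1-m)/2}(ae^t+a'e^{-t}),\qquad|a|+|a'|\le CR^{2-m},$$
because the equation has uniformly bounded coefficients on $1\le t\le2$. The Wronskian $r^{m-1}(\varphi_2\partial_rZ-Z\partial_r\varphi_2)$ is constant. For $t\le1$ it is the Wronskian of $\bar h_2$ and $\bar h_j$, which is non-zero and independent of $R$. For $t\ge2$ it equals $2aR^{m-2}\rho_m(R)$. Hence
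$$|a|\approx R^{2-m}/\rho_m(R),\qquad1\le\rho_m(R)\le\log R.$$

Let $w=\sqrt{1+i/\tau}$, so that $w\to1$ and $\operatorname{Im}w\approx1/\tau$. Put $\varrho=(1-iw)/(1+iw)$ and $\kappa=(a\varrho e^{2t_1}-a')/\rho_m(R)$, and define
$$u=\begin{cases}(1-\eta(2t))Z\one_{E_2}+\kappa\varphi_2&\text{outside }O,\\a(1+\varrho)e^{t_1}\,t^{(1-m)/2}e^{iw(t-t_1)}&\text{on }O.\end{cases}$$
On $E_2\cap\{2\le t\le t_1\}$ we have $u=at^{(1-m)/2}(e^t+\varrho e^{2t_1-t})$. The choice of $\varrho$ makes $u$ continuously differentiable at $t_1$, so $u$ lies in the domain of $L$. On $O$ we have $(\LL-i/\tau)u=0$. Altogether,
$$(\LL-i/\tau)u=-f_{j2}+e,\qquad e=f_{j2}\one_{\{t<1/2\}}+\kappa\sum_{l\ne2}f_{2l}-\frac i\tau u\one_{M\setminus O}.$$

Put $\mathfrak a=R^{m/2}|a|e^{2t_1}=R^{m/2}|a|\tau\Lambda^{-2}$. We claim that $\tau\|e\|\le C\mathfrak a$, with $C$ independent of $\Lambda$, once $R$ is large in terms of $\Lambda$. By \eqref{fjl} the first term of $e$ contributes $C\tau R^{1-m/2}\le\mathfrak a$. Since $|\kappa|\rho_m(R)\le C|a|e^{2t_1}$, the second term is controlled by \eqref{fjl} and \eqref{tau}. The third is controlled by \eqref{norms} and the formula for $Z$. This proves the claim, and therefore $\|\B f_{j2}+u\|\le C\mathfrak a$.

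On $S$ we have $|u|\approx|a|e^{t_1}\tau^{(1-m)/2}\approx\Lambda\mathfrak a\,\mu(S)^{-1/2}$. Hence
$$\int_S|\B f_{j2}|\,d\mu\ge(c\Lambda-C)\,\mathfrak a\,\mu(S)^{1/2}.$$
Fix $\Lambda$ with $c\Lambda>C$. Since $\mathfrak a\,\mu(S)^{1/2}\approx\tau^{1+m/2}R^m|a|$, the lemma follows.
\end{proof}

\subsection{Choice of the test function}

Let $T=\tau^{-1}\B$, a contraction on $L^2$. We write $X\lessapprox Y$ for $X\le CY(\log R)^C$.

\begin{lemma}\label{test}
There is $\phi$ with $\|\phi\|_1\le1$ such that
$$\int_S|T\phi|\,d\mu\gtrapprox\tau^{s_*},\qquad Q:=\mu(S)^{1/2}\|\phi\|\le\tau^C.$$
If $n\ge3$, then $\int_S|T\phi|\,d\mu\ge c\tau^{s_*}$ and $Q\le C\tau^{s_*}$.
\end{lemma}

\begin{proof}
If $\psi$ is in the domain of $L$ and vanishes on $S$, then
\begin{equation}\label{onS}
\B\LL\psi=\psi+iT\psi=iT\psi\quad\text{on }S.
\end{equation}

\emph{Case 1: $\theta\le1$.} Here $\LL\varphi_1=f_{12}$. Take $\phi=\varphi_1/(CR^n\rho_n(R))$. By \eqref{norms}, \eqref{onS} and Lemma \ref{escape},
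$$\int_S|T\phi|\,d\mu\ge\frac{c\,\tau^{1+m/2}R^{2-n}}{\rho_n(R)\rho_m(R)},\qquad Q\le C\tau^{m/2}R^{(m-n)/2}=C\tau^{s_*}.$$
If $n\ge3$, the denominator is $1$ and $R^{2-n}=\tau^{\theta-1}$. If $n\le2$, then $\theta=1$ and the lower bound is at least $c\tau^{1+m/2}/\log R$.

\emph{Case 2: $\theta=2$.} Here $\tau=R^{1/2}$ and $\LL\varphi_3=f_{32}+f_{31}$, with $\|f_{31}\|_1\le CR$. We claim that
\begin{equation}\label{chain}
\begin{gathered}
\varphi_3=\LL\psi+\psi'+f',\qquad\psi=0\text{ on }S,\\
\|\psi\|_1\lessapprox R^2,\qquad\|\psi'\|_1\lessapprox R,\qquad\|f'\|\lessapprox R^{2-m/2},
\end{gathered}
\end{equation}
with $\psi$ and $\psi'$ bounded by a power of $R$. Let $Y$ be the radial part of $\varphi_3$ on $E_3'$. By \eqref{h}, up to an error of $L^1$ norm $O(R)$,
$$\varphi_3=c_{32}\,\eta(2t)r^{2-m}\one_{E_2'}+Y\one_{E_3'}.$$
We treat the two terms separately and take $\psi=\psi_2+\psi_3$.

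For the first term, let $y(r)$ be the multiple of $r^{4-m}$, or of $\log r$ if $m=4$, with $\Delta y=c_{32}r^{2-m}$ on $E_2'$. Put $\psi_2=R^{-2}\eta(2t)(1-\eta(r/r_0))y$ on $E_2'$ and $\psi_2=0$ elsewhere. Then $\|\psi_2\|_1\lessapprox R^2$. The function $\LL\psi_2$ differs from the first term by $O(1)$ on $r\le2r_0$ and by $O(R^{2-m}\log R)$ on $1/4\le t\le1$. These errors go into $\psi'$ and $f'$ respectively.

For the second term, define $\xi(r)$ on $E_3'$ by
$$\xi'(r)=\frac1{R^2rY(r)^2}\int_r^\infty Y(r')^2r'\,dr',\qquad(Y\xi)'(r_0)=0.$$
The second condition determines $\xi(r_0)$, since $Y'(r_0)>0$. The first gives $R^2(\Delta-\Delta Y/Y)(Y\xi)=Y$. We have $\xi'\lessapprox1/r$ for $t\le2$ and $\xi'=1/(2R)$ for $t\ge2$, so $|\xi|\lessapprox1+t$. On $E_3'$ the function $\bar h_1$ is the constant $c_{13}$. Put $\kappa'=(Y\xi)(r_0)/c_{13}$, so that $|\kappa'|\lessapprox1$, and define
$$\psi_3=Y\xi+\kappa'\eta(4t)h_1^\perp\ \text{ on }E_3',\qquad\psi_3=\kappa'\varphi_1\ \text{ elsewhere.}$$
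This function is continuously differentiable across $r=r_0$, and $\|\psi_3\|_1\lessapprox R^2$ by \eqref{norms}. Moreover
$$\LL\psi_3=Y\one_{E_3'}+\kappa'f_{12}+e',$$
where $e'$ is supported in $E_3\cap\{1/4\le t\le1/2\}$ and $|e'|\lessapprox1/R$. The term $\kappa'f_{12}$ goes into $f'$, and $e'$ goes into $\psi'$. This proves \eqref{chain}.

Applying \eqref{onS} to $\varphi_3$ and then to $\psi$, we find that on $S$
$$\B f_{32}=T\phi_0+iTf',\qquad\phi_0=-\tau^{-1}\psi+i\psi'-\tau f_{31}.$$
Here $\|\phi_0\|_1\lessapprox R^2/\tau$. Also $\int_S|Tf'|\,d\mu\le\mu(S)^{1/2}\|f'\|\lessapprox\tau^{m/2}R^2$. So Lemma \ref{escape} gives $\int_S|T\phi_0|\,d\mu\ge c\tau^{1+m/2}R^2$. We take $\phi=c\tau R^{-2}(\log R)^{-C}\phi_0$.
\end{proof}

\subsection{Passage to imaginary powers}

It remains to prove \eqref{blow}. Put $z=\lambda_0+i/\tau$ and
$$J(\lambda)=\frac1\tau\Big(\frac1{\lambda-z}+\frac1{z(1+\lambda)}\Big).$$
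Then $\|T-J(R^2L)\|_{L^1\to L^1}\le1$. The function $y\mapsto J(e^y)$ decays exponentially at $\pm\infty$, and its $a$th derivative has $L^2$ norm $O(\tau^{a-1/2})$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
$$J(\lambda)=\int_\R\widehat J(u)\lambda^{iu}\,du,\qquad\int_\R|\widehat J(u)|(1+|u|/\tau)^{s_*}du\le C.$$
If $\|L^{iu}\|_{\wk}\le\mathcal A(u)$, then, since $L^{iu}$ is unitary,
\begin{align*}
\int_S|L^{iu}\phi|\,d\mu&\le\int_0^\infty\min\Big\{\mu(S),\frac{\mathcal A(u)}\lambda,\frac{\|\phi\|^2}{\lambda^2}\Big\}d\lambda\\
&\le2\mathcal A(u)\Big(1+\log_+\frac Q{\mathcal A(u)}\Big).
\end{align*}
Consequently, if $\|L^{iu}\|_{\wk}\le\mathcal A_0(1+|u|/\tau)^{s_*}$ for all $u$, then
\begin{equation}\label{last}
\int_S|T\phi|\,d\mu\le1+C\mathcal A_0\big(1+\log_+(Q/\mathcal A_0)\big).
\end{equation}

Suppose that $\mathcal K(V_R)$ stays bounded along a sequence $R\to\infty$. If $\varpi=(1+|u|)^s$ with $s<s_*$, we may take $\mathcal A_0=C\tau^s$. The right side of \eqref{last} is then $O(\tau^s\log\tau)$, which contradicts Lemma \ref{test}. If $n\ge3$ and $\varpi=o(|u|^{s_*})$, we may take $\mathcal A_0=\epsilon\tau^{s_*}$ for any small $\epsilon>0$, once $R$ is large. The right side is then at most $1+C\epsilon\log(1/\epsilon)\tau^{s_*}$, which again contradicts Lemma \ref{test}. This proves \eqref{blow} and Theorem \ref{sharp}. \qed

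\end{document}
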